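\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\cS{\mathcal{S}}
\def\cN{\mathcal{N}}
\def\cG{\mathcal{G}}

\title{On the Bray--Moore Transition for Metastable States\\ of the Sherrington--Kirkpatrick Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We show that the number of local maxima of the Sherrington--Kirkpatrick Hamiltonian at energy $E\ge 1/2$ has the same exponential growth rate as its expectation if and only if $E\le E_c=0.6721\ldots$. This transition was predicted by Bray and Moore in 1980. We find that it has a spectral origin: beyond $E_c$, planting a local maximum pushes an eigenvalue of the coupling matrix out of the bulk.
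\end{abstract}

\section{Introduction and main result}

The Sherrington--Kirkpatrick (SK) model has exponentially many \emph{metastable states}, that is, configurations which cannot be improved by flipping one spin. Their expected number was computed in the physics literature in 1980 \cite{BM80,TE80}. Using the replica method, Bray and Moore \cite{BM80} also predicted that the expectation describes a typical sample only up to the energy $0.672$, well short of the ground state energy $0.763$. We prove that a transition occurs at exactly this point.

Let $J$ be a symmetric $N\times N$ matrix with zero diagonal and i.i.d.\ $N(0,1/N)$ entries above it. For $\sigma\in\{-1,+1\}^N$ set
\[
H_N(\sigma)=\tfrac12\langle\sigma,J\sigma\rangle\,.
\]
We maximize $H_N$, so our energies have the opposite sign to those in physics. A configuration is a \emph{local maximum} if $\sigma_i(J\sigma)_i\ge0$ for all $i$. Let $\cN(E,\varepsilon)$ be the number of local maxima with $|H_N(\sigma)/N-E|\le\varepsilon$.

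\begin{definition}
The lower and upper \textbf{quenched complexities} at energy $E$ are
\[
\underline\Sigma(E)=\lim_{\varepsilon\downarrow0}\liminf_{N\to\infty}\frac1N\log\cN(E,\varepsilon)\,,\qquad
\overline\Sigma(E)=\lim_{\varepsilon\downarrow0}\limsup_{N\to\infty}\frac1N\log\cN(E,\varepsilon)\,,
\]
where the inner limits are taken in probability.
\end{definition}

Write $\varphi,\Phi$ for the standard Gaussian density and distribution function. For each $y>0$ there is a unique $a\in\R$ such that $N(a,1)$ conditioned to be positive has mean $y$. We regard the following as functions of $y$:
\begin{equation}\label{eq:defs}
r=\frac{\varphi(a)}{\Phi(a)}=y-a\,,\qquad u=ry\,,\qquad k=-\log\Phi(a)-\frac{r^2}2\,.
\end{equation}
The conditioned law has variance $v=1-u$. The \emph{annealed complexity}, which is the growth rate of $\E\,\cN(E,\varepsilon)$ as $\varepsilon\downarrow 0$, equals
\[
\Sigma(E)=\log2-E^2-k(2E)\,;
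\]
see \cite{ADLO19,MW26} for rigorous first moment computations. It is concave, with maximum $0.1992$ at $E\approx0.506$. Since $u$ is decreasing, the equation
\begin{equation}\label{eq:xc}
x=1+u(x)
\end{equation}
has a unique solution $x_c$. We set $E_c=x_c/2=0.6721\ldots$, for which $\Sigma(E_c)\approx0.1254$. Our main result is the following.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[(a)] If $1/2\le E\le E_c$, then $\underline\Sigma(E)=\overline\Sigma(E)=\Sigma(E)$.
\item[(b)] If $E_c<E<1$, then $\overline\Sigma(E)\le\Sigma(E)-\frac16(E-E_c)^3$.
\end{enumerate}
\end{theorem}

For $E\ge1$, a union bound shows that with high probability there are no configurations to count.

The closest earlier result is due to Dandi, Gamarnik and Zdeborov\'a \cite{DGZ23}, who build on the second moment computation of Gamarnik and Li \cite{GL18}. Subject to numerically verified assumptions on a low-dimensional optimization problem, they show that configurations with all but $o(N)$ spins stable exist at energies between $0.286$ and $0.672$, and they find that the second moment method fails beyond this range. Such a failure leaves open whether the first moment is still correct, and part (b) shows that it is not. Part (a) is unconditional and counts exact local maxima. Exactly stable configurations were obtained by Minzer, Sah and Sawhney \cite{MSS24} for the related problem of friendly bisections of $G(n,1/2)$. On the physics side, de Chirico and Leuzzi \cite{dCL26} recently computed the complexity beyond $E_c$ with full replica symmetry breaking, and found numerically that no discontinuous transition precedes $E_c$.

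The reason for part (b) is short. If we plant a local maximum $\sigma$ of energy $x/2$, its local fields have mean $x$ and variance $v(x)$. The coupling matrix is then a rank two deformation of a Wigner matrix. As in the transition of Baik, Ben Arous and P\'ech\'e \cite{BBP05}, it has an outlying eigenvalue when $x+v(x)>2$, that is, when $x>x_c$. A typical $J$ has no outlier, so the expectation comes from rare samples. For part (a) we prove that a two-replica potential is minimized at zero overlap for all $x\in[1,x_c]$. This potential is degenerate at $x_c$, so it has to be controlled to fourth order.

\begin{remark}
We do not determine the quenched complexity beyond $E_c$, and we do not treat the atypically shallow states with $E<1/2$. The numerical input to part (a) consists of finitely many values of the Gaussian distribution function in one and two dimensions, which are recorded in Tables~\ref{tab:one} and~\ref{tab:two}. Part (b) uses no numerical input.
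\end{remark}

\section{Technical Preliminaries}

\paragraph{The truncated Gaussian}
Primes denote derivatives in $y$. We have $dy/da=v$ and $dr/da=-u$, so $k'=-r$ and $k''=u/v$. For a standard Gaussian $Z$,
\[
e^{-k(y)}=\inf_{\theta}\E\big[e^{-\theta Z};\,Z\ge-y\big]=\inf_\theta e^{\theta^2/2}\Phi(y-\theta)\,,
\]
and the infimum is attained at $\theta=r$. We also set
\[
\alpha=-u'=\frac{r(y^2-v)}{v}\,,\qquad \kappa=v\alpha\,,\qquad m=y+r\,,\qquad \omega=\alpha^2+m\alpha-2u\,.
\]
It is classical that $\alpha>0$ \cite{Sam53}. Differentiation gives
\begin{equation}\label{eq:odes}
v\kappa'=2uv-m\kappa\,,\qquad v\alpha'=-\omega\,,\qquad v\omega'=\alpha(3-4u)-(2\alpha+m)\omega\,.
\end{equation}
The third and fourth cumulants of the truncated Gaussian are $\kappa$ and $v\kappa'$. Its fourth central moment is therefore at most $2uv+3v^2\le3$. By Table~\ref{tab:one},
\begin{equation}\label{eq:range}
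x_c\le1.3444\,,\qquad\text{and}\qquad 0.344\le u(x)\le0.52\quad\text{for }x\in[1,x_c]\,.
\end{equation}

\begin{table}[h]
\centering
\begin{tabular}{r|ccccc}
$a$ & $y$ & $u$ & $\alpha$ & $\omega$ & $k$\\\hline
$-0.5$ & 0.6411 & 0.7315 & 0.6056 & $-0.0169$ & 0.5249\\
$0$ & 0.7979 & 0.6366 & 0.6000 & 0.0441 & 0.3748\\
$0.48$ & 0.9995 & 0.5192 & 0.5599 & 0.1256 & 0.2443\\
$0.75$ & 1.1394 & 0.4437 & 0.5192 & 0.1760 & 0.1812\\
$1.08816\ldots$ & 1.3443 & 0.3443 & 0.4497 & 0.2333 & 0.1160
\end{tabular}
\caption{Values rounded to four decimals. The last row is $y=x_c$.}\label{tab:one}
\end{table}

\paragraph{The planted model}
Let $W$ be the GOE matrix obtained from $J$ by adding independent $N(0,2/N)$ diagonal entries. Then $\|W-J\|_{\rm op}\to0$ in probability. Define the local fields $\lambda_i=\sigma_i(W\sigma)_i$, write $\bar\lambda$ for their average, and for $\gamma<x$ let
\[
\cS_\gamma(x,\varepsilon)=\big\{\sigma:\ \min_i\lambda_i\ge\gamma,\ |\bar\lambda-x|\le\varepsilon\big\}\,,\qquad
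S_\gamma(x)=\log2-\frac{x^2}4-k(x-\gamma)\,.
\]
Note that $S_0(2E)=\Sigma(E)$.

Fix $\sigma$. In the \emph{planted} model $\P_{\rm pl}$, the variables $\lambda_i-\gamma$ are i.i.d.\ truncated Gaussians of mean $x-\gamma$, and $W$ is then drawn from its conditional law given $\lambda$. The next lemma transfers exponential estimates from this model to the original one, in the spirit of \cite{AC08,AMS25}.

\begin{lemma}\label{lem:plant}
For every event $A$ depending on $W$,
\[
\P\big(\sigma\in\cS_\gamma(x,\varepsilon),\,A\big)=2^{-N-1/2}\,e^{N(S_\gamma(x)+O(\varepsilon))}\,\P_{\rm pl}\big(|\bar\lambda-x|\le\varepsilon,\,A\big)\,,
\]
where the implied constant is locally uniform in $(x,\gamma)$ for $\varepsilon\le1$.
\end{lemma}

\begin{proof}
Under $\P$, the vector $\lambda$ is centered Gaussian with covariance $I+\mathbf 1\mathbf 1^\top/N$. Its density with respect to $N(0,I)$ is $2^{-1/2}e^{N\bar\lambda^2/4}$. Under $\P_{\rm pl}$ this density is supported on $[\gamma,\infty)^N$, where it equals
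\[
\exp\Big(N\big[(x-r)\bar\lambda-\tfrac12(x-r)^2-\log\Phi(a)\big]\Big)\,,
\]
with $r$ and $a$ evaluated at $x-\gamma$. At $\bar\lambda=x$ the bracket is $x^2/2+k(x-\gamma)$. The claim follows by taking the ratio.
\end{proof}

\paragraph{The two-replica potential}
Let $(Z,Z')$ be standard Gaussians with correlation $\rho\in(-1,1)$, and let $\Phi_\rho(b)=\P(Z\le b,Z'\le b)$. For $y>0$ define $K_\rho(y)$ by
\begin{equation}\label{eq:K}
e^{-K_\rho(y)}=\inf_{\theta\in\R}\E\big[e^{-\theta(Z+Z')};\,Z,Z'\ge-y\big]=\inf_{b\in\R}e^{(y-b)^2/(1+\rho)}\,\Phi_\rho(b)\,,
\end{equation}
and put $K_\rho(y)=\infty$ for $y\le0$. The expectation is strictly convex and coercive in $\theta$, and it is decreasing at $\theta=0$. Hence the minimizer is positive and $K$ is smooth for $y>0$. Also $K_\rho$ is nonincreasing, and $K_0=2k$.

Let $h_n$ be the orthonormal Hermite polynomials. The centered truncated Gaussian has density $f(z)=e^{k-rz}\mathbf 1_{z\ge-y}$ with respect to $N(0,1)$, and we set $c_n=c_n(y)=\E f(Z)h_n(Z)$. Since $f(-y)\varphi(y)=r$, integration by parts gives
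\begin{equation}\label{eq:rec}
\sqrt n\,c_n=r\big(h_{n-1}(-y)-c_{n-1}\big)\,.
\end{equation}
In particular $c_0=1$, $c_1=0$, $c_2^2=u^2/2$, $c_3^2=\kappa^2/6$ and $c_4=u(3-y^2-\kappa/y)/\sqrt{24}$.

\begin{lemma}\label{lem:K}
For $y>0$ and $\tau=\sqrt{1-\rho^2}$,
\begin{align}
K_\rho(y)&\ge2k(y)-\sum_{n\ge2}c_n(y)^2\rho^n\,,\label{eq:hermite}\\
K_\rho(y)&\ge k(y)+k(y/\tau)\,.\label{eq:seq}
\end{align}
\end{lemma}

\begin{proof}
Taking $\theta=r$ gives $K_\rho\ge2k-\log\E f(Z)f(Z')$. Then \eqref{eq:hermite} follows from $\E f(Z)f(Z')=\sum_nc_n^2\rho^n$ and $\log(1+z)\le z$.

For \eqref{eq:seq}, let $\tilde a,\tilde r$ be the values of $a,r$ at $y/\tau$. By concavity of $\log\Phi$,
\[
\E\big[e^{-\tilde rZ'/\tau};\,Z'\ge-y\,\big|\,Z\big]=e^{\tilde r^2/2-\tilde r\rho Z/\tau}\,\Phi(\tilde a+\rho Z/\tau)\le e^{-k(y/\tau)}\,.
\]
Thus $\E[e^{-rZ-\tilde rZ'/\tau};\,Z,Z'\ge-y]\le e^{-k(y)-k(y/\tau)}$. By exchangeability and Cauchy--Schwarz, the same bound holds when both coefficients in the exponent are replaced by their average.
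\end{proof}

For $q\in(-1,1)$ and $\Delta\in\R$ we write throughout
\[
p=\frac{1+q}2\,,\quad\bar p=\frac{1-q}2\,,\quad t=q^2\,,\quad y_1=x+\bar p\Delta\,,\quad y_2=x-p\Delta\,,
\]
and $I(q)=p\log(2p)+\bar p\log(2\bar p)\ge t/2+t^2/12$. The \emph{two-replica potential} is
\[
T_{x,\gamma}(q,\Delta)=I(q)+\frac{y_1^2+y_2^2}4-\frac{x^2}2+pK_q(y_1-\gamma)+\bar pK_{-q}(y_2-\gamma)-2k(x-\gamma)\,.
\]
We abbreviate $T_x=T_{x,0}$. Let $\Gamma[g]=pg(y_1)+\bar pg(y_2)-g(x)$, which is nonnegative for convex $g$. Note that
\[
\frac{y_1^2+y_2^2}4-\frac{x^2}2=-\frac{xq\Delta}2+\frac{(1+t)\Delta^2}8\,.
\]
Suppose $x\in[1,x_c]$ and $0\le q\le0.4$, and let $\tau=\sqrt{1-t}$. Then $k(x)-k(x/\tau)\le u(x)\log(1/\tau)\le0.284\,t$. So \eqref{eq:seq} yields, for $y_1,y_2>0$,
\begin{equation}\label{eq:crude}
T_x(q,\Delta)\ge0.216\,t-\frac{xq\Delta}2+\frac{(1+t)\Delta^2}8+\Gamma[k]+\Gamma[k(\cdot/\tau)]\,.
\end{equation}

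\section{Proof of Theorem~\ref{thm:main}}

We begin with the spectral obstruction. Let $\cG$ be the event that $\|W\|_{\rm op}\le2+\eta_N$ and that the spectral distribution of $W$ is within Kolmogorov distance $\eta_N$ of the semicircle law $\mu_{\rm sc}$. Here $\eta_N\to0$ slowly enough that $\P(\cG)\to1$.

\begin{lemma}\label{lem:outlier}
Let $x_c<x<2$ and $d=(x-1-u(x))/2$. In the planted model with $\gamma=-\varepsilon$,
\[
\limsup_{\varepsilon\downarrow0}\limsup_{N\to\infty}\frac1N\log\P_{\rm pl}\big(|\bar\lambda-x|\le3\varepsilon,\ \cG\big)\le-\frac{d^3}6\,.
\]
\end{lemma}

\begin{proof}
Put $v=v(x)$, so that $2-x=v-2d>0$. The variables $(\lambda_i-x)^2$ are nonnegative, with mean $v(x+\varepsilon)\ge v$ and second moment at most $3$. By the Chernoff bound, their average is at least $v-d$ outside an event of probability $e^{-Nd^2/6}\le e^{-Nd^3/6}$. We may therefore assume that the empirical variance $s^2$ of $\lambda$ is at least $v-d-9\varepsilon^2$.

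Let $e=\sigma/\sqrt N$. Then $We=\bar\lambda e+sw$ for a unit vector $w\perp e$ determined by $\lambda$. The compression $W'$ of $W$ to $e^\perp$ is independent of $\lambda$ and orthogonally invariant. Set $z=2+\varepsilon$. On $\cG$ the matrix $z-W$ is positive definite for large $N$, so its Schur complement is positive:
\[
s^2\langle w,(z-W')^{-1}w\rangle<z-\bar\lambda\,.
\]
Since $(v-2d)/(v-d)<1-d$, for small $\varepsilon$ this implies
\begin{equation}\label{eq:schur}
\langle w,Mw\rangle\le0\,,\qquad M=(z-W')^{-1}-(1-d)I\,.
\end{equation}

By interlacing, on $\cG$ the matrix $W'$ also has norm at most $2+\eta_N$ and spectral distribution within $o(1)$ of $\mu_{\rm sc}$. Condition on any such spectrum. In the eigenbasis of $W'$, the vector $w$ is distributed as $g/\|g\|$ with $g$ standard Gaussian. For $0<\theta<1/(1-d)$, the conditional probability of \eqref{eq:schur} is therefore at most
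\[
\E e^{-\theta\langle g,Mg\rangle/2}=\det(I+\theta M)^{-1/2}\,.
\]
Take $\theta=d^2/((1-d)(1+d^2))$. As $N\to\infty$ and then $\varepsilon\downarrow0$, the quantity $N^{-1}\log\det(I+\theta M)$ converges to
\[
-\log(1+d^2)+\int\log\frac{(1-d)+(1-d)^{-1}-\ell}{2-\ell}\,\mu_{\rm sc}(d\ell)\,.
\]
Recall that $\int\log(b+b^{-1}-\ell)\,\mu_{\rm sc}(d\ell)=b^2/2-\log b$ for $0<b\le1$. So the limit equals
\[
-\log(1+d^2)-\log(1-d)-d+\frac{d^2}2\ \ge\ \frac{d^3}3\,.\qedhere
\]
\end{proof}

The lower bound rests on the following inequality, which is proved in Sections~\ref{sec:small} and~\ref{sec:large}.

\begin{proposition}\label{prop:T}
There is $c>0$ such that $T_x(q,\Delta)\ge cq^4$ for all $x\in[1,x_c]$, $q\in[0,1)$ and $\Delta\in\R$.
\end{proposition}

We first extend it to a small positive margin $\gamma$.

\begin{lemma}\label{lem:margin}
Let $1<x<x_c$. There is $\gamma_0>0$ such that $T_{x',\gamma}\ge0$ on $[0,1)\times\R$ whenever $|x'-x|\le\gamma_0$ and $0\le\gamma\le\gamma_0$.
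\end{lemma}

\begin{proof}
Near $(q,\Delta)=(0,0)$, the potential is smooth in all four variables and invariant under $(q,\Delta)\mapsto(-q,-\Delta)$. It therefore vanishes at the origin together with its gradient. By \eqref{eq:hermite}, the quadratic part of $T_x$ is at least
\[
\frac{1-u^2}2q^2-\frac x2q\Delta+\frac{1+u}{8(1-u)}\Delta^2\,,\qquad u=u(x)\,.
\]
This form is positive definite because $x<1+u$. Hence there is $\eta\in(0,1)$ such that $T_{x',\gamma}\ge0$ on $\{|q|,|\Delta|\le\eta\}$ for all $(x',\gamma)$ close to $(x,0)$.

Outside this square, $T_{x'}$ is bounded below by a positive constant. This follows from Proposition~\ref{prop:T} if $q\ge\eta/10$, and from \eqref{eq:crude} if $q\le\eta/10$ and $|\Delta|\ge\eta$. Since $K_\rho$ is nonincreasing, $T_{x',\gamma}\ge T_{x'}-2(k(x'-\gamma)-k(x'))$, which is positive there for small $\gamma$.
\end{proof}

\begin{lemma}\label{lem:second}
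Let $1<x<x_c$, let $\gamma>0$ be small enough, and put $\cS=\cS_\gamma(x,N^{-2})$. Then $|\cS|\ge e^{NS_\gamma(x)-o(N)}$ with probability at least $e^{-o(N)}$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:plant} and the local central limit theorem give $\E|\cS|=e^{NS_\gamma(x)+o(N)}$, and $S_\gamma(x)>0$ for small $\gamma$. By the Paley--Zygmund inequality, it suffices to show that $\E|\cS|^2\le e^{2NS_\gamma(x)+o(N)}$. The pairs $\sigma'=\pm\sigma$ contribute $2\E|\cS|$. Since $\cS=-\cS$, it remains to consider pairs with overlap $q\in[0,1)$.

We may assume $\sigma=\mathbf 1$. Split the sites into the class where $\sigma'_i=1$, of size $pN$, and its complement. Let $F_i$ be the sum of $W_{ij}$ over $j$ in the class of $i$, and let $G_i$ be the sum over the other class. Then $\lambda_i=F_i+G_i$ and $\lambda_i'=F_i-G_i$. A covariance computation shows the following.
\begin{itemize}
\item The class averages $y_1,y_2$ of $F$ are independent $N(0,2/N)$ variables. The class averages of $G$ satisfy $p\bar G_1=\bar p\bar G_2=(\bar\lambda-\bar\lambda')/4$.
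\item After subtracting class averages, the arrays $(\lambda_i,\lambda_i')$ in the two classes are independent of each other and of the averages. Each is distributed as $(Z_i-\bar Z,Z_i'-\bar Z')_i$ for i.i.d.\ standard Gaussian pairs. Their correlation is $\rho=q$ in the first class and $\rho=-q$ in the second.
\end{itemize}
If $\sigma,\sigma'\in\cS$, then $|\bar G_1|,|\bar G_2|\le1/N$ and $|py_1+\bar py_2-x|\le N^{-2}$.

Consider a class of size $n$, and let $B_y$ be the event that all $Z_i-\bar Z$ and $Z_i'-\bar Z'$ are at least $-y$. It is independent of the event $\{\bar Z,\bar Z'\in[-1/N,0]\}$, which has probability at least $N^{-C}$ because $|\rho|\le1-2/N$. On the intersection, $Z_i,Z_i'\ge-y-1/N$ for all $i$, and $\sum_i(Z_i+Z_i')\le0$. The Chernoff bound gives
\[
\P(B_y)\le N^Ce^{-nK_\rho(y+1/N)}\,.
\]

Now integrate over $(y_1,y_2)$, which ranges over a set of polynomial area. There are at most $4^Ne^{-NI(q)}$ pairs with overlap $q$. With $\gamma'=\gamma-2/N$, their contribution to $\E|\cS|^2$ is at most
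\[
N^{C'}\sup_{|x'-x|\le N^{-2}}\ \sup_\Delta\ \exp\Big(N\big[2S_{\gamma'}(x')-T_{x',\gamma'}(q,\Delta)\big]\Big)\,.
\]
We conclude by Lemma~\ref{lem:margin} and summation over $q$.
\end{proof}

It remains to boost this probability by concentration of measure, an idea going back to Frieze \cite{Fri90} and used for stable configurations in \cite{DGZ23,MSS24}. We return to exact local maxima by using that a configuration with a positive margin is surrounded by an energy barrier, as in \cite{Sel25}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $x=2E$. With high probability $\max_i|W_{ii}|\le\varepsilon$, and then $\cN(E,\varepsilon)\le|\cS_{-\varepsilon}(x,3\varepsilon)|$. Lemma~\ref{lem:plant} and Markov's inequality give $\overline\Sigma(E)\le\Sigma(E)$. If $E_c<E<1$, we take $A=\cG$ and apply Lemma~\ref{lem:outlier} to get $\overline\Sigma(E)\le\Sigma(E)-d^3/6$. Since $u$ is decreasing, $d\ge E-E_c$. This proves (b).

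For the lower bound in (a), by continuity of $\Sigma$ we may assume $1<x<x_c$. Fix a small $\gamma>0$. The matrix $W$ is a $\sqrt{2/N}$-Lipschitz image of a standard Gaussian vector, in Frobenius norm. By Lemma~\ref{lem:second} and Gaussian isoperimetry, there is $\delta_N\to0$ such that with high probability some symmetric matrix $W^*$ satisfies
\[
\|J-W^*\|_{\rm op}\le\delta_N\,,\qquad|\cS(W^*)|\ge e^{NS_\gamma(x)-o(N)}\,.
\]

For $A\subset[N]$, let $\sigma_A$ agree with $\sigma$ on $A$ and vanish elsewhere. The Gaussian variable $\langle\sigma_A,J\sigma_A\rangle$ exceeds $\gamma|A|/2$ with probability at most $e^{-\gamma^2N/16}$. By a union bound, there is $\eta=\eta(\gamma)>0$ such that with high probability this happens for no $\sigma_A$ with $|A|\le\eta N$. For $\sigma\in\cS(W^*)$, flipping such a set $A$ changes $H_N$ by
\[
-2\langle\sigma_A,J\sigma\rangle+2\langle\sigma_A,J\sigma_A\rangle\le-\gamma|A|+2\delta_N\sqrt{N|A|}\,.
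\]
This is at most $\delta_N^2N/\gamma$, and it is negative once $|A|>4\delta_N^2N/\gamma^2$.

Greedy single-spin ascent from $\sigma$ therefore stops at a local maximum at Hamming distance $o(N)$ from $\sigma$, with energy $NE+o(N)$. Each local maximum arises in this way from at most $e^{o(N)}$ configurations. Thus $\underline\Sigma(E)\ge S_\gamma(x)$, and we let $\gamma\downarrow0$.
\end{proof}

\section{The potential at small overlap}\label{sec:small}

Here we prove Proposition~\ref{prop:T} for $q\le0.4$. Let $y_0\approx0.6411$ be the value of $y$ at $a=-1/2$, and write $g_2=u^2/2$ and $g_3=\kappa^2/6$.

\begin{lemma}\label{lem:ode}
On $[y_0,\infty)$ we have
\[
k''''>0\,,\qquad g_2''\le0.612\,,\qquad\kappa\le1/3\,,\qquad g_3'\le0.031\,.
\]
On $[y_0,x_c]$ we have moreover $k''''\ge1.4$ and $k'''\le-1.04$.
\end{lemma}

\begin{proof}
We use \eqref{eq:odes} and Table~\ref{tab:one} throughout. As a function of $a$, $m$ is convex with derivative $1-2u$. At $a=0.48$ it exceeds $1.518$ and has derivative in $(-0.04,0)$, and at $a=0.75$ it is increasing. Hence $m\ge3/2$ everywhere.

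On $[y_0,\infty)$ we have $u<3/4$, so $\omega'>0$ wherever $\omega\le0$. Thus $\omega\ge-0.017$, it changes sign once, and it is positive for $a\ge0$. Consequently $\alpha$ first increases and then decreases, and
\[
\alpha\le0.606+0.157\cdot\frac{0.017}{0.268}<0.62\,.
\]

We have $k'''=-\alpha/v^2$ and $k''''=(2\alpha^2+\omega)/v^3$. For $-1/2\le a\le0$, the bounds $\alpha\ge0.59$ and $v\le0.37$ give $k''''\ge1.4$. For $a\ge0$ we have $k''''>2\alpha^2/v^3$. This lower bound is positive and decreasing, and it exceeds $1.4$ at $x_c$. It follows that $k'''\le k'''(x_c)\le-1.04$ on $[y_0,x_c]$.

Next we claim that $\omega<0.227(3-4u)$. This holds at $y_0$, and the right-hand side is increasing. At a point of equality we would have $\omega'<0$, because $\alpha/(2\alpha+m)\le0.62/2.74<0.227$. So equality never occurs. Since $u(3-4u)\le1-u$,
\[
g_2''=\alpha^2+\frac{u\omega}v\le0.62^2+0.227\le0.612\,.
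\]

Finally $\kappa(y_0)<1/3$, and $v\kappa'\le\frac12-\frac32\kappa$ keeps $\kappa$ at most $1/3$. Maximizing over $\kappa$ and using $m\ge2\sqrt{yr}=2\sqrt u$,
\[
g_3'=\frac\kappa3\Big(2u-\frac{m\kappa}v\Big)\le\frac{u^2v}{3m}\le\frac{u^{3/2}(1-u)}6\le0.031\,.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:tail}
Let $|\rho|\le0.4$. Suppose that $1\le y\le2.05$, or that $y_0\le y\le1$ and $\rho\le0$. Then
\[
K_\rho(y)\ge2k(y)-(\rho^2+1.1\rho^4)\,g_2(y)-\rho^3g_3(y)\,.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:hermite}, we must show that $\sum_{n\ge4}c_n^2\rho^{n-4}\le1.1g_2$. Indritz's inequality \cite{Ind61} states that $|h_n(y)|\le e^{y^2/4}$ for all $n$ and $y$. So \eqref{eq:rec} gives
\[
\sqrt n\,|c_n|\le u\,\frac{e^{y^2/4}+|c_{n-1}|}y\,.
\]

For $1\le y\le2.05$ we have $u\le0.52$ and $c_4^2\le g_2/3$. By convexity, $(e^{y^2/4}+0.4)/y\le1.69$ on this interval. Induction gives $|c_n|\le1.69u/\sqrt n\le0.4$ for $n\ge5$. The sum is then at most
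\[
\Big(\frac13+5.72\sum_{n\ge5}\frac{0.4^{n-4}}n\Big)g_2\le1.04\,g_2\,.
\]

For $y_0\le y\le1$ we have $u\le0.732$, $c_4^2\le0.56g_2$ and $\sqrt n|c_n|\le u(1.73+1.561|c_{n-1}|)$. We obtain successively $|c_4|\le0.39$, $|c_5|\le0.77$, $|c_6|\le2.94u/\sqrt6\le0.9$, and $|c_n|\le3.14u/\sqrt n\le0.9$ for $n\ge7$. The odd terms are nonpositive, so the sum is at most
\[
\Big(0.56+0.16\cdot\frac{2.94^2}3+\frac{0.16^2}{0.84}\cdot\frac{3.14^2}4\Big)g_2\le1.1\,g_2\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:T} for $q\le0.4$]
We may assume $y_1,y_2>0$. If $\Delta\le0$ or $q=0$, then \eqref{eq:crude} gives $T_x\ge0.216\,t$. So let $q,\Delta>0$.

\emph{Case 1: $y_2<y_0$.} Put $z=(2x+y_0)/3$, and let $s\in\{1,\tau\}$. Subtract from $k(\cdot/s)$ its tangent line at $x$ and discard the contribution of $y_1$. Since $k''$ is convex on $[y_0,\infty)$,
\[
\Gamma[k(\cdot/s)]\ge\bar p\int_{y_0}^x(y-y_0)\frac{k''(y/s)}{s^2}\,dy\ge0.15\,\Big(\frac{x-y_0}z\Big)^2\Big(\frac zs\Big)^2k''\Big(\frac zs\Big)\,.
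\]
Here $z/s\in[0.88,1.22]$. The tangent to $k''$ at $a=0.75$ gives $y^2k''(y)\ge y^2(2.7-1.68y)\ge0.94$ on this interval. With $h=x-1$, concavity in $x$ gives $(x-y_0)/z\ge0.407+0.65h$.

The first three terms of \eqref{eq:crude} sum to at least $0.216\,t-x^2t/(2+2t)$, which is decreasing in $t\in[0,0.16]$. Hence
\[
T_x\ge0.0345-0.069(1+h)^2+0.282(0.407+0.65h)^2\ge0.01\,.
\]

\emph{Case 2: $y_2\ge y_0$.} Then $1\le y_1\le2x-y_0\le2.05$, so Lemma~\ref{lem:tail} applies to both $K_q(y_1)$ and $K_{-q}(y_2)$. Write $\Delta=2q\delta$, and let $u,v$ be evaluated at $x$. The law $p\delta_{y_1}+\bar p\delta_{y_2}$ has mean $x$, variance $t(1-t)\delta^2$ and third central moment $-2t^2(1-t)\delta^3$. Also $2\bar p(x-y_2)^4\ge t^2\delta^4$. Taylor's theorem and Lemma~\ref{lem:ode} give
\begin{align*}
2\Gamma[k]&\ge\frac uv\,t(1-t)\delta^2+0.582\,t^2\delta^3+0.058\,t^2\delta^4\,,\\
(t+1.1t^2)\,\Gamma[g_2]&\le0.306\,t^2(1+1.1t)(1-t)\delta^2\le0.307\,t^2\delta^2\,,\\
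q^3\big(pg_3(y_1)-\bar pg_3(y_2)\big)&=t^2g_3(y_1)+q^3\bar p\big(g_3(y_1)-g_3(y_2)\big)\le t^2\big(\tfrac1{54}+0.031\,\delta\big)\,.
\end{align*}
We collect terms, using $\delta^3\ge\frac43\delta^2-\frac49\delta$ and $\delta^4\ge\frac43\delta^2-\frac{16}{27}\delta$. The result is $T_x\ge tP+t^2Q$, where
\begin{align*}
P&=\frac{1-u^2}2-x\delta+\Big(\frac12+\frac uv\Big)\delta^2=\frac{1+u}{2v}(\delta-v)^2+(1+u-x)\delta\,,\\
Q&=0.064-0.55u^2-0.325\,\delta+\Big(1.046-\frac uv\Big)\delta^2\,.
\end{align*}
Since $x\le1+u$, we have $P\ge0$. Using $1/t\ge6.25$ and \eqref{eq:range},
\[
\frac{T_x}{t^2}\ge6.25P+Q\ge\frac{4.171+1.079u}{1-u}\,\delta^2-8.7275\,\delta+3.189-3.675u^2\,.
\]
As $8.7275^2/4<19.043$, this quadratic is bounded below by a positive constant provided that
\[
(4.171+1.079u)(3.189-3.675u^2)-19.05(1-u)\ge0\qquad\text{for }0.344\le u\le0.52\,.
\]
The left-hand side is concave, and it exceeds $0.01$ at both endpoints.
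\end{proof}

\section{The potential at large overlap}\label{sec:large}

For $q\ge0.4$, convexity reduces Proposition~\ref{prop:T} to finitely many evaluations. For $\beta\ge0$ define
\begin{align}
M_\beta(p)&=\sup_{b\ge0}\Big\{2\beta pb-\frac{b^2}2+p\log\Phi_{2p-1}(b)\Big\}\,,\label{eq:M}\\
R_\beta(q)&=I(q)+\frac{\beta^2}2(1+q^2)-M_\beta(p)-M_\beta(\bar p)\,.\nonumber
\end{align}
The expression in braces extends continuously to $p\in[0,1]$, and $M_\beta(0)=0$. The choice $b=y/2+\beta p$ in \eqref{eq:K} gives
\[
\frac{y^2}4+pK_{2p-1}(y)\ge\beta py+\beta^2p^2-M_\beta(p)\,.
\]
Applying this to $(p,y_1)$ and $(\bar p,y_2)$ eliminates $\Delta$:
\begin{equation}\label{eq:dual}
T_x(q,\Delta)\ge R_\beta(q)-\Big(\frac{x^2}2+2k(x)-\beta x\Big)\,.
\end{equation}

\begin{lemma}\label{lem:convex}
The function $M_\beta$ is convex on $[0,1]$.
\end{lemma}

\begin{proof}
Fix $b\ge0$ and let $L(\rho)=\log\Phi_\rho(b)$. It suffices to show that $(1+\rho)L$ is convex. Plackett's identity \cite{Pla54} reads
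\begin{equation}\label{eq:plackett}
\partial_\rho\Phi_\rho(b)=\frac{e^{-b^2/(1+\rho)}}{2\pi\sqrt{1-\rho^2}}\,.
\end{equation}
It gives $\partial_\rho L>0$ and
\[
\partial_\rho^2\big[(1+\rho)L\big]=\partial_\rho L\cdot\Big(1+\frac1{1-\rho}+\frac{b^2}{1+\rho}-(1+\rho)\,\partial_\rho L\Big)\,.
\]
Now $2\pi\Phi_\rho(b)\ge2\pi\Phi_\rho(0)=\arccos(-\rho)\ge\sqrt{1-\rho^2}$. Therefore $(1+\rho)\partial_\rho L\le1/(1-\rho)$, and the bracket is positive.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:T} for $q\ge0.4$]
Let $x_1\approx1.1394$ be the value of $y$ at $a=0.75$. We take $\beta=0.2$ for $x\in[1,x_1]$ and $\beta=0.6$ for $x\in[x_1,x_c]$. The bracket in \eqref{eq:dual} is convex in $x$. By the last three rows of Table~\ref{tab:one}, it is at most $\ell_{0.2}=0.789$ in the first case and $\ell_{0.6}=0.3292$ in the second. It suffices to show that $R_\beta-\ell_\beta$ is bounded below by a positive constant on $[0.4,1]$.

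By log-concavity of $\Phi_\rho$, the function maximized in \eqref{eq:M} is $1$-strongly concave in $b$. Its value and derivative are computed from \eqref{eq:plackett}, $\Phi_0=\Phi^2$ and
\[
\partial_b\Phi_\rho(b)=2\varphi(b)\,\Phi\Big(b\sqrt{(1-\rho)/(1+\rho)}\Big)\,.
\]
Table~\ref{tab:two} lists points $b_1$ for $M_\beta(p)$ and $b_2$ for $M_\beta(\bar p)$ at which this derivative is less than $0.02$ in absolute value. Each supremum thus exceeds the value at the listed point by at most $0.0002$. This gives the last column.

\begin{table}[h]
\centering
\begin{tabular}{cc|cc|cc|c}
$\beta$ & $q$ & $b_1$ & $\Phi_q(b_1)$ & $b_2$ & $\Phi_{-q}(b_2)$ & $R_\beta(q)\ge$\\\hline
0.6 & 0.40 & 1.14 & 0.7840 & 0.67 & 0.5234 & 0.3305\\
0.6 & 0.55 & 1.20 & 0.8130 & 0.55 & 0.4427 & 0.344\\
0.6 & 0.80 & 1.30 & 0.8605 & 0.33 & 0.2786 & 0.381\\
0.6 & 1 & 1.37 & 0.9147 & -- & -- & 0.436\\\hline
0.2 & 0.40 & 0.75 & 0.6390 & 0.50 & 0.4305 & 0.807\\
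0.2 & 0.55 & 0.77 & 0.6654 & 0.43 & 0.3733 & 0.834\\
0.2 & 0.80 & 0.80 & 0.7146 & 0.28 & 0.2474 & 0.902\\
0.2 & 1 & 0.78 & 0.7823 & -- & -- & 0.970
\end{tabular}
\caption{The orthant probabilities are accurate to within $10^{-4}$.}\label{tab:two}
\end{table}

For both values of $\beta$, the function $R_\beta-\ell_\beta$ is therefore at least
\[
0.0013\,,\quad0.0148\,,\quad0.051\,,\quad0.1\qquad\text{at}\qquad q=0.4\,,\quad0.55\,,\quad0.8\,,\quad1
\]
respectively. By Lemma~\ref{lem:convex}, it is the sum of a concave function and $I(q)+\beta^2q^2/2$. The latter has second derivative at most $(1-q^2)^{-1}+0.36$.

Consider an interval of length $h$ on which this bound is at most $C$, with endpoint values at least $e_0$ and $e_1$. At relative position $s\in[0,1]$,
\[
R_\beta-\ell_\beta\ge(1-s)e_0+se_1-\frac{Ch^2}2s(1-s)\,.
\]
This is positive throughout if $(\sqrt{e_0}+\sqrt{e_1})^2>Ch^2/2$. On $[0.4,0.55]$ the left side exceeds $0.024$ and the right side is below $0.021$. On $[0.55,0.8]$ the left side exceeds $0.12$ and the right side is below $0.1$.

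On $[0.8,1]$, the term $\bar p\log(2\bar p)$ lies below its chord by at most $0.1/e$. The remaining convex terms have second derivative at most $0.64$, so they lie below their chord by at most $0.0032$. Hence $R_\beta-\ell_\beta\ge0.01$ on this interval, which completes the proof.
\end{proof}

\end{document}
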